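# Alexander modules from ideals of quasiadjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Libgober expressed the Hodge numbers of the fibres of the multivariable Alexander module of a plane curve germ through ideals of quasiadjunction. We recover the module itself, completed at the character. It is a direct sum of three modules, one for each Hodge type, presented by the inverses of natural Hermitian forms on quotients of these ideals. We also give an explicit presentation at every complex character and a formula for all elementary ideals of every algebraic link. In any dimension, for characters whose local cohomology is concentrated at the origin, the module is presented by the inverse of a matrix of Archimedean zeta integrals.

## 1. Known results and new results

Let $f_1,\dots,f_r$ be nonzero holomorphic germs vanishing at $0\in\mathbb C^n$, $n\ge2$. Put $f=\prod f_i$, $D=\{f=0\}$ and $U=B\setminus D$, where $B$ is a small ball. The map $(f_i):U\to(\mathbb C^*)^r$ makes $\Lambda=\mathbb C[t_1^{\pm1},\dots,t_r^{\pm1}]$ a local system on $U$. The *Alexander module* is $A=H_{n-1}(U;\Lambda)$.

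For $\chi\in(\mathbb C^*)^r$, the substitution $t_i=\chi_ie^{2\pi\sqrt{-1}s_i}$ identifies the completion of $\Lambda$ at $\chi$ with $R=\mathbb C[[s_1,\dots,s_r]]$. Write $\mathfrak m$ for its maximal ideal and $A_\chi=A\otimes_\Lambda R$.

Fix a log resolution $\rho:Y\to B$ of $D$, and let $D_v$ be the components of the total transform. Put
$$a_v=(\operatorname{ord}_vf_i)_i,\qquad \ell_v=a_v\cdot s,\qquad \nu_v(\phi)=\operatorname{ord}_v(\phi\,dx_1\wedge\dots\wedge dx_n)+1-a_v\cdot\alpha ,$$
where $\alpha\in\mathbb R^r$ is a parameter. We abbreviate $|f|^{2s}=\prod|f_i|^{2s_i}$.

Except in §1.4 and §5, $n=2$, the $f_i$ define distinct branches, and $\rho$ involves at least one blow-up.

### 1.1 Previous results

For $\alpha\in(0,1)^r$ put $\alpha^*=(1-\alpha_i)_i$ and $\chi=\exp(-2\pi\sqrt{-1}\alpha)$. The ideals of quasiadjunction and log-quasiadjunction are
$$\mathcal J_\alpha=\{\phi:\nu_v(\phi)>0\ \ \forall v\},\qquad \mathcal J''_\alpha=\{\phi:\nu_v(\phi)\ge0\ \ \forall v\}.$$
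The weight one ideal $\mathcal J'_\alpha$ consists of those $\phi\in\mathcal J''_\alpha$ for which all double residues of $\phi f^{-\alpha}dx_1\wedge dx_2$ on $Y$ vanish.

For rational $\alpha$, Libgober [L1, Theorem 3.1, Proposition 3.2] showed that
$$\dim\mathcal J'_\alpha/\mathcal J_\alpha,\qquad \dim\mathcal J'_{\alpha^*}/\mathcal J_{\alpha^*},\qquad \dim\mathcal J''_\alpha/\mathcal J'_\alpha \tag{1}$$
are the two weight one Hodge numbers and the weight zero Hodge number of the $\chi$-part of $H^1$ of an abelian cover of $S^3$ branched along the link. Their sum is $\dim A_\chi/\mathfrak mA_\chi$.

Other work gives the following.

* The Hodge theory extends to all unitary characters [L3, CL]. Part of the description by ideals extends to isolated non-normal crossings in higher dimension [L2].
* Davis and Yang [DY] identify mixed multiplier ideals with the lowest Hodge piece of a multivariate $V$-filtration. Elduque and Herradón Cueto [EH] construct mixed Hodge structures on finite-dimensional quotients of Alexander modules of algebraic varieties.
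* Eisenbud and Neumann [EN] compute the multivariable Alexander polynomial and the one-variable Alexander modules of algebraic links. Artal, Cogolludo and Matei [ACM] study their characteristic varieties by Fox calculus on plumbing graphs.
* Budur, Shi and Zuo [BSZ] show that the exponential of the polar locus of $|f|^{2s}$ is the monodromy support. They also bound polar orders from below by multiplicities in annihilators of local Alexander modules.

To my knowledge, for $r>1$ neither the structure of the modules $A_\chi$ nor the higher elementary ideals of general algebraic links had been determined.

### 1.2 The Hodge decomposition of the module

For $s\in\mathbb R^r_{>0}$ and $k=1,2$ set
$$h_k^\alpha(\phi,\psi)(s)=\lim_{\epsilon\to0^+}\epsilon^k\int_B\phi\bar\psi\,|f|^{2(\epsilon s-\alpha)}\,dV .$$

**Theorem A.** *Let $\alpha\in(0,1)^r$ and $\chi=\exp(-2\pi\sqrt{-1}\alpha)$.*

1. *The forms $h_1^\alpha$ on $\mathcal J'_\alpha/\mathcal J_\alpha$ and $h_2^\alpha$ on $\mathcal J''_\alpha/\mathcal J'_\alpha$ are well defined and positive definite.*
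2. *Let $H_k^\alpha(s)$ be their Gram matrices in any bases. The entries of $(H_k^\alpha)^{-1}$ are homogeneous polynomials of degree $k$ in $s$.*
3. *There is an isomorphism of $R$-modules*
$$A_\chi\cong\operatorname{coker}(H_1^{\alpha})^{-1}\ \oplus\ \operatorname{coker}(H_1^{\alpha^*})^{-1}\ \oplus\ \operatorname{coker}(H_2^{\alpha})^{-1}.$$

The three matrices vanish at $s=0$. Thus the numbers (1) are the minimal numbers of generators of the three summands, and Libgober's dimension formula is Theorem A modulo $\mathfrak m$.

### 1.3 All characters and all elementary ideals

The dual graph $\Gamma$ of the $D_v$ is a tree. The vertices of strict transforms are leaves, called *arrows*. For exceptional $v$ put $b_v=-D_v^2$. Then
$$b_va_v=\sum_{w\sim v}a_w. \tag{2}$$

Fix any $\chi\in(\mathbb C^*)^r$, and call $v$ *resonant* if $\chi^{a_v}=1$. For a resonant exceptional vertex $v$, let $d_v$ be the number of its nonresonant neighbours. By (2), $d_v\ne1$. Call $v$ *inner* if $d_v=0$, and a *boundary* vertex if $d_v\ge2$.

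A *cluster* $T$ is a connected component of the subgraph spanned by the resonant vertices, other than a single arrow. Let $I$ be its set of inner vertices. The remaining vertices form the set $P$ of *terminals*; they are boundary vertices or arrows.

Write $Q_{vw}=D_v\cdot D_w$. The matrix $Q_{II}$ is negative definite. For distinct $p,q\in P$ put
$$c_{pq}=Q_{pq}-Q_{pI}Q_{II}^{-1}Q_{Iq}.$$
This is the intersection number of $D_p$ and $D_q$ after contracting the inner curves.

Let $\mu_p=\ell_p$ for arrows and $\mu_p=1$ for boundary vertices. Let $F_T=\bigoplus_{p\in P}R\mu_pe_p\subset R^P$, and let $F_T^0$ be its submodule of vectors with coordinate sum zero. Define
$$\mathcal L_p=\sum_{q\ne p}c_{pq}\ell_p\ell_q(e_p-e_q),\qquad M_T=F_T^0/\langle\mathcal L_p:p\in P\rangle .$$

**Theorem B.** *For every $\chi\in(\mathbb C^*)^r$,*
$$A_\chi\cong\bigoplus_{v\ \mathrm{boundary}}(R/\ell_v)^{d_v-2}\ \oplus\ \bigoplus_TM_T .$$

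At $\chi=1$ this is the linking-number presentation that also follows from the formality theorem of Durfee and Hain [DH]. That case is not new.

A *grove* in $T$ is a set $\sigma$ of edges such that no inner vertex meets exactly one of them. It partitions $P$ into blocks of terminals joined by $\sigma$, with singletons allowed. The partition determines $\sigma$. A *root set* $S$ for $\sigma$ contains exactly one terminal from each block. Put
$$w_\sigma=\prod_{vw\in\sigma}\ell_v\ell_w\Big/\prod_{v\in I\text{ on }\sigma}\ell_v^2,\qquad m(\sigma,S)=w_\sigma\Big/\prod_{p\in P\setminus S}\mu_p .$$
Both are monomials in the $\ell_v$ with nonnegative exponents.

The elementary ideals of the link are $E_k=\operatorname{Fitt}_kA^{\rm rel}$, where $A^{\rm rel}=H_1(U,\mathrm{pt};\Lambda)$. For $\chi\ne1$ we have $A^{\rm rel}_\chi\cong A_\chi\oplus R$, so $E_{k+1}R=\operatorname{Fitt}_kA_\chi$.

**Theorem C.** *At every $\chi$ and for every $k\ge0$, the ideal $E_{k+1}R$ is generated by the monomials*
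$$\prod_{v\ \mathrm{boundary}}\ell_v^{\,d_v-2-j_v}\prod_Tm(\sigma_T,S_T),$$
*where $0\le j_v\le d_v-2$ and $\sum_vj_v+\sum_T(|S_T|-1)\le k$. Every elementary ideal $E_k\subset\Lambda$ of an algebraic link is generated by products of binomials $t^a-\zeta$, with $\zeta$ a root of unity.*

### 1.4 Arbitrary dimension

Let $n\ge2$ and the $f_i$ be arbitrary, and let $\alpha\in\mathbb C^r$. Let $L_\alpha$ be the local system spanned by the branches of $f^\alpha$. Assume:

**(H)** $H^*(B_x\setminus D,L_\alpha)=0$ for a small ball $B_x$ about each $x\in D\setminus\{0\}$.

This holds for every isolated non-normal crossing if no $\alpha_i$ is an integer.

Write $\mathcal O$ and $\Omega^\bullet$ for germs at $0$. By the comparison theorem, $H^n(U,L_\alpha)$ is the quotient of $\Omega^n[1/f]=\mathcal O[1/f]\,dx$ by the image of $d-\sum\alpha_i\,d\log f_i$. For $\phi,\psi\in\mathcal O[1/f]$, define by meromorphic continuation
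$$Z(\phi,\psi)(s)=\int\kappa\,\phi\bar\psi\,|f|^{2(s-\alpha)}dV,$$
where $\kappa$ is a smooth cutoff function equal to $1$ near $0$.

**Theorem D.** *Assume (H), and put $\chi=\exp(-2\pi\sqrt{-1}\alpha)$. Let $(\phi_i)$ and $(\psi_j)$ represent bases of $H^n(U,L_\alpha)$ and $H^n(U,L_{\bar\alpha})$. Then $Z=(Z(\phi_i,\psi_j))$ is a square matrix with nonzero determinant. Its inverse is holomorphic at $s=0$ and vanishes there, and*
$$A_\chi\cong\operatorname{coker}Z^{-1}.$$
*In particular, $\operatorname{Ann}A_\chi=\{g\in R:gZ\text{ has entries in }R\}$. For $k$ at most the size of $Z$, the ideal $\operatorname{Fitt}_kA_\chi$ is generated by the $k\times k$ minors of $Z$ divided by $\det Z$.*

Under (H), this determines the whole module from zeta integrals, where [BSZ] gives the support and an inequality. The idea of reading a Hermitian duality from polar parts comes from the one-variable work of Barlet [Ba] and Sabbah [Sa]; see also [DLY].

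All results are over $\mathbb C$. The isomorphisms concern completions at a character and are not claimed to be canonical.

## 2. Proof of Theorem B

### Step 0: Fox calculus

We use the plumbing presentation of $\pi_1(U)$; see [Mu] and [ACM, §2]. There is one generator $\gamma_v$ for each vertex, mapping to $\tau_v=t^{a_v}$. Adjacent generators commute. For each exceptional $v$, with its neighbours suitably ordered, $\gamma_{w_1}\cdots\gamma_{w_\delta}=\gamma_v^{b_v}$.

Put $u_v=\tau_v-1\in R$. This is a unit times $\ell_v$ if $v$ is resonant, and a unit otherwise. Take a vector space over $\operatorname{Frac}R$ with basis $(e_v)$, and let $\operatorname{aug}$ be the coordinate sum. Write the Fox generator of $\gamma_v$ as $u_ve_v$. Then $A^{\rm rel}_\chi$ is the quotient of $\bigoplus_v Ru_ve_v$ by the relations
$$u_vu_w(e_w-e_v)\quad(\text{edges}),\qquad \sum_{w\sim v}\lambda_{vw}u_w(e_w-e_v)\quad(\text{exceptional vertices}), \tag{3}$$
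where $\lambda_{vw_j}=\tau_{w_1}\cdots\tau_{w_{j-1}}$. The module $A_\chi$ is the kernel of $\operatorname{aug}:A^{\rm rel}_\chi\to R$.

For a cluster $T$, let $\tilde F_T$ be the free module with basis $e_v$ for boundary vertices and $\ell_ve_v$ for the other vertices of $T$. Let $\tilde F_T^0=\tilde F_T\cap\ker\operatorname{aug}$. Let $\mathcal E\subset\tilde F_T^0$ be spanned by the edge relations of $T$. Let $\mathcal R_T$ be spanned by $\mathcal E$ and the relations of the inner vertices of $T$.

### Step 1: separating the clusters

We claim that
$$A_\chi\cong\bigoplus_{v\ \mathrm{boundary}}(R/\ell_v)^{d_v-2}\oplus\bigoplus_T\tilde F_T^0/\mathcal R_T. \tag{4}$$
For $\chi=1$ this is (3). Assume $\chi\ne1$. Then every cluster has a boundary vertex.

The relation of a nonresonant vertex is a combination of the adjacent edge relations, so we discard it. For a boundary vertex $v$, list its nonresonant neighbours as $v_1,\dots,v_d$, where $d=d_v$. Each of the following edges has a relation that eliminates one generator:

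* edges between two nonresonant vertices;
* edges joining a resonant arrow to a nonresonant vertex;
* the edges $vv_1$.

These eliminations contract the edges, identifying the vectors $e$ at their ends.

Put $z_{v,j}=e_{v_j}-e_v$ for $2\le j\le d$. In the resulting free module,
$$\ker\operatorname{aug}=\bigoplus_{v,j}Rz_{v,j}\oplus\bigoplus_T\tilde F_T^0 .$$
The sum is direct because the edge vectors of the contracted tree are independent. It is the whole kernel because, modulo the sum, all nonresonant $e_w$ are congruent to one vector $e$, and each remaining generator $u_ve_v$ is congruent to $u_ve$.

Besides the $\mathcal R_T$, the remaining relations are $u_vz_{v,j}$ and the boundary vertex relations
$$y_v=\sum_{j\ge2}\lambda_{vv_j}u_{v_j}z_{v,j}+\sum_{w\sim v,\ w\in T}\lambda_{vw}u_w(e_w-e_v).$$
The coefficient of $z_{v,d}$ is a unit, so $y_v$ can replace $z_{v,d}$ as a free generator. The second sum multiplied by $u_v$ lies in $\mathcal E$. Hence the relation $u_vz_{v,d}$ follows from the others. The generators $z_{v,2},\dots,z_{v,d-1}$ now occur only in the relations $u_vz_{v,j}$. This proves (4).

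### Step 2: linearizing the inner relations

Write $\xi_w=\ell_we_w$. Let $v$ be inner, and index its neighbours by $1,\dots,\delta$. Put $\mathbf e(x)=e^{2\pi\sqrt{-1}x}$, $\varphi(x)=(\mathbf e(x)-1)/x$, and
$$g_j=\mathbf e(x_1+\dots+x_{j-1})\,\varphi(x_j)/\varphi(x_1+\dots+x_\delta)\in\mathbb C[[x_1,\dots,x_\delta]].$$
Telescoping gives $\sum_j(g_j-1)x_j=0$. By exactness of the Koszul complex, $g_j-1=\sum_k\beta_{jk}x_k$ for an antisymmetric matrix $\beta$.

Substitute $x_j=\ell_j$. By (2) and (3), the relation at $v$ is a unit times $\sum g_j\xi_j-b_v\xi_v$. We show that an automorphism of $\tilde F_T$ preserving $\operatorname{aug}$ lets us replace it by
$$\sum_j\xi_j-b_v\xi_v \tag{5}$$
while keeping the other relations.

Put $\eta_j=\frac12\sum_k\beta_{kj}\xi_k$, so that $\operatorname{aug}\eta_j=-\frac12(g_j-1)\in\mathfrak m$. Define
$$\Phi_j(x)=x+\operatorname{aug}(x)\,\eta_j-\operatorname{aug}(\eta_j)\,x .$$
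Let $\Phi$ fix $\xi_v$ and act by $\Phi_j$ on the basis vectors in the $j$-th component of $T\setminus\{v\}$. Then $\Phi$ preserves $\operatorname{aug}$. Modulo $\mathfrak m$, it fixes the basis vectors of non-boundary vertices and adds combinations of them to the other basis vectors. So it is an automorphism.

Since $\sum_j\ell_j\eta_j=\frac12\sum_k(g_k-1)\xi_k$, the map $\Phi$ sends (5) to $\sum g_j\xi_j-b_v\xi_v$.

Every other relation $x$, whether already linearized or not, has $\operatorname{aug}x=0$. It involves only $\xi_v$, with some coefficient $a$, and vectors from one component $j$ of $T\setminus\{v\}$. Hence
$$\Phi(x)=(1-\operatorname{aug}\eta_j)\,x-a(\Phi_j\xi_v-\xi_v),$$
and
$$\Phi_j\xi_v-\xi_v=\tfrac12\sum_k\beta_{kj}\ell_v\ell_k(e_k-e_v)\in\mathcal E .$$
For edge relations $a\in\mathfrak m$, so Nakayama's lemma gives $\Phi(\mathcal E)=\mathcal E$. The other vertex relations are preserved up to units modulo $\mathcal E$. We may therefore replace the inner relations by (5), one vertex at a time.

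### Step 3: eliminating the inner vertices

Since $Q_{II}$ is an invertible constant matrix, the quotient of $\tilde F_T$ by the relations (5) is the free module $F_T$.

Let $K$ be the Laplacian of $T$ with edge weights $\ell_v\ell_w$. Its rows are
$$K_v=\sum_{w\sim v,\ w\in T}\ell_v\ell_w(e_v-e_w).$$
They span $\mathcal E$, because the sum of the rows on one side of an edge is the relation of that edge, up to a unit.

We have $K_{vw}=-\ell_v\ell_wQ_{vw}$ for $v\ne w$. By (2), this also holds for $v=w\in I$. Hence the Schur complement
$$\mathcal L=K_{PP}-K_{PI}K_{II}^{-1}K_{IP} \tag{6}$$
has off-diagonal entries $-c_{pq}\ell_p\ell_q$. It is symmetric with zero row sums, so its rows are the $\mathcal L_p$.

For inner $v$, the row $K_v$ is $-\ell_v$ times (5), so it vanishes in $F_T$. Solving these equations over $\operatorname{Frac}R$ shows that $K_p$ becomes $\mathcal L_p$. Thus $\tilde F_T/\mathcal R_T\cong F_T/\langle\mathcal L_p\rangle$, compatibly with $\operatorname{aug}$. Together with (4), this proves Theorem B. ∎

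## 3. Proof of Theorem A

No arrow is resonant here. Let $X\subset Y$ be the union of the resonant curves, and put $\mathcal N=\mathcal O_Y(-\sum\lfloor a_v\cdot\alpha\rfloor D_v)$. Under $\phi\mapsto\phi\,dx_1\wedge dx_2$, the ideals $\mathcal J_\alpha$ and $\mathcal J''_\alpha$ are the stalks of $\rho_*(\omega_Y\otimes\mathcal N)$ and $\rho_*(\omega_Y(X)\otimes\mathcal N)$.

Local vanishing [La, Theorem 9.4.1] states that $R^1\rho_*(\omega_Y\otimes\mathcal N)=0$. For irrational $\alpha$, apply it to a slightly larger rational vector with the same integer parts. Therefore
$$\mathcal J''_\alpha/\mathcal J_\alpha=H^0(X,\omega_X\otimes\mathcal N).$$

### The two quotients

For resonant $v$, equation (2) gives
$$n_v(\alpha):=\deg\mathcal N|_{D_v}=\sum_{w\sim v}\{a_w\cdot\alpha\},$$
where braces denote fractional parts. This integer is zero for inner vertices and positive for boundary vertices. Also
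$$n_v(\alpha)+n_v(\alpha^*)=d_v. \tag{7}$$

Give $\mathcal N$ the metric $\|1\|^2=|f|^{-2\alpha}$. It is smooth and flat away from the nonresonant components. The union of the inner curves and the nodes of $X$ avoids those components, and its connected components are simply connected. Choose a flat unit frame of $\mathcal N$ along this union.

For $\phi\in\mathcal J''_\alpha$, let $\operatorname{res}_v\phi$ be its residue form on $D_v$. Let $x_{vw}(\phi)=-x_{wv}(\phi)$ be the residue of that form at $D_v\cap D_w$, in the chosen frame.

Take cohomology in
$$0\to\bigoplus_v\omega_{D_v}\otimes\mathcal N\to\omega_X\otimes\mathcal N\to\bigoplus_{\text{nodes}}\mathbb C\to0 .$$
Here $\omega_{D_v}\otimes\mathcal N\cong\mathcal O_{\mathbb P^1}(n_v-2)$. Its $H^1$ is nonzero only for inner $v$, where the connecting map is the sum of the residues. We obtain
$$\mathcal J'_\alpha/\mathcal J_\alpha=\bigoplus_{v\ \mathrm{boundary}}H^0(\mathcal O_{\mathbb P^1}(n_v-2)),\qquad \mathcal J''_\alpha/\mathcal J'_\alpha=\bigoplus_TW_T. \tag{8}$$
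The space $W_T$ consists of the antisymmetric functions $x$ on the edges of $T$ whose divergence $(\operatorname{div}x)_v=\sum_wx_{vw}$ vanishes on $I$.

### The two forms

Pull the integral back to $Y$ and use a partition of unity. Near a node of $X$, with coordinates $z,z'$, the integrand is
$$g_\phi\overline{g_\psi}\,|z|^{2\epsilon\ell_v-2}|z'|^{2\epsilon\ell_w-2}$$
times a smooth factor tending to $1$. Here $g_\phi$ is holomorphic and $g_\phi(0)=x_{vw}(\phi)$. Since $\epsilon|z|^{2\epsilon\ell-2}\to(\pi/\ell)\delta_0$ as measures, and the other charts contribute $O(1/\epsilon)$, we get
$$h_2^\alpha(\phi,\psi)=\pi^2\sum_{vw}\frac{x_{vw}(\phi)\overline{x_{vw}(\psi)}}{\ell_v\ell_w}. \tag{9}$$

If $\phi,\psi\in\mathcal J'_\alpha$, write $g_\phi$ and $g_\psi$ in the form $zg_1+z'g_2$. The cross terms are bounded by a multiple of the integrable function $|zz'|^{-1}$. The other terms, and the other charts, give
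$$h_1^\alpha(\phi,\psi)=\pi\sum_v\frac{\langle\operatorname{res}_v\phi,\operatorname{res}_v\psi\rangle_{L^2(D_v)}}{\ell_v}. \tag{10}$$
The $L^2$ products converge because fractional parts are less than $1$. Formulas (8)–(10) prove part 1.

### Inverting the forms

In a suitable basis, $(H_1^\alpha)^{-1}$ is diagonal with $\ell_v$ repeated $n_v(\alpha)-1$ times. By (7),
$$\operatorname{coker}(H_1^\alpha)^{-1}\oplus\operatorname{coker}(H_1^{\alpha^*})^{-1}\cong\bigoplus_{v\ \mathrm{boundary}}(R/\ell_v)^{d_v-2}.$$

The spaces $W_T$ are mutually orthogonal for (9). Fix $T$ and $p_0\in P$. Since $T$ is a tree, $W_T$ has a basis $(x^p)_{p\ne p_0}$ with $\operatorname{div}x^p=e_p-e_{p_0}$.

Fix $s\in\mathbb R_{>0}^r$ and $y\in\mathbb R^P$ with $y_{p_0}=0$. Extend $y$ to $T$ so that $Ky$ vanishes on $I$, and put $x_{vw}=\ell_v\ell_w(y_v-y_w)$. By (6), $x\in W_T$ and $\operatorname{div}x=\mathcal Ly$. Hence $x=\sum_{q\ne p_0}(\mathcal Ly)_qx^q$. Summation by parts in (9) gives $h_2^\alpha(x^p,x)=\pi^2y_p$.

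It follows that the inverse Gram matrix on $W_T$ is $\pi^{-2}\mathcal L'$, where $\mathcal L'$ is $\mathcal L$ without row and column $p_0$. Its entries are quadratic forms. It presents $M_T$ in the basis $e_p-e_{p_0}$ of $F_T^0$, because $\sum_p\mathcal L_p=0$. This proves part 2, and Theorem B gives part 3. ∎

## 4. Proof of Theorem C

We first prove that, for $1\le k\le|P|$,
$$\operatorname{Fitt}_k\big(F_T/\langle\mathcal L_p\rangle\big)=\big(m(\sigma,S):|S|=k\big). \tag{11}$$
Expanding minors of $\mathcal L$ in groves is classical in the theory of electrical networks [Ch, KW]. The additional point is that, on a tree, each grove can be isolated.

Fix a nonempty $S\subset P$ and order $J=P\setminus S$. For a grove $\sigma$ with root set $S$, let $o(p)$ be the root in the block of $p$, and put
$$\theta_\sigma=\bigwedge_{p\in J}(e_p-e_{o(p)}).$$

**Lemma 1.** *For fixed $S$, the $\theta_\sigma$ are linearly independent over $\mathbb C$.*

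*Proof.* Identify $e_p-e_q$ with the 1-chain of the path from $p$ to $q$ in $T$. We construct a functional that is nonzero on a given $\theta_\sigma$ and zero on the others.

For each $p\in J$ in turn, follow the path from $p$ towards $o(p)$. Stop at the first later vertex that is a terminal or lies on a previously constructed segment. The resulting segments $\Sigma_p$ are edge-disjoint and cover $\sigma$. Let $\varepsilon_p$ be the last edge of $\Sigma_p$. Our functional is the coefficient of $\bigwedge_p\varepsilon_p$.

The path from $q$ to $o(q)$ contains $\varepsilon_q$, and any other $\varepsilon_p$ on it is closer to the root. The relevant matrix is therefore unitriangular, and the functional equals $\pm1$ on $\theta_\sigma$.

Suppose it is nonzero on $\theta_{\sigma'}$. Expanding the determinant gives a permutation $\varsigma$ of $J$ such that $\varepsilon_{\varsigma(q)}$ lies on the $\sigma'$-path from $q$ to its root. Cut each of these paths at the midpoint of that edge. Their sum has boundary
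$$\sum_p\operatorname{mid}(\varepsilon_p)-\sum_pp .$$
The sum of the segments $\Sigma_p$, cut at the same midpoints, has the same boundary. In a tree a 1-chain is determined by its boundary, so the two sums are equal.

The second sum contains at least half of every edge of $\sigma$. Hence $\sigma\subset\sigma'$. Both groves have $|S|$ blocks, so $\sigma=\sigma'$. ∎

The Cauchy–Binet formula, in the form of the all-minors matrix-tree theorem, gives
$$\bigwedge_{v\in J\cup I}Ke_v=\sum_{\mathcal F}\Big(\prod_{vw\in\mathcal F}\ell_v\ell_w\Big)\bigwedge_{v\in J\cup I}(e_v-e_{o(v)}).$$
Here $\mathcal F$ runs over the spanning forests of $T$ with exactly one point of $S$ in each component, and $o(v)$ is that point.

Take the coefficient of $\bigwedge_{v\in I}e_v$. On the left we get $\det K_{II}\cdot\bigwedge_{p\in J}\mathcal Le_p$. On the right, the wedge product for $\mathcal F$ gives $\theta_\sigma$, where $\sigma\subset\mathcal F$ is the grove inducing the same partition of $P$.

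Let $I_\sigma$ be the set of inner vertices not on $\sigma$. By the matrix-tree theorem, the ways of completing $\sigma$ to such a forest have total weight
$$\det K_{I_\sigma I_\sigma}=\det(-Q_{I_\sigma I_\sigma})\prod_{v\in I_\sigma}\ell_v^2 .$$
Consequently
$$\bigwedge_{p\in J}\mathcal Le_p=\sum_\sigma\frac{\det(-Q_{I_\sigma I_\sigma})}{\det(-Q_{II})}\,w_\sigma\,\theta_\sigma .$$
The constants are positive. By Lemma 1, the maximal minors of the columns $J$ of $\mathcal L$ generate the ideal $(w_\sigma)_\sigma$. In the basis $(\mu_pe_p)$, the relation matrix is $\mathcal L$ with column $p$ divided by $\mu_p$. This proves (11).

If $\chi=1$, then $T=\Gamma$ and $A^{\rm rel}_\chi\cong F_T/\langle\mathcal L_p\rangle$. So (11) is the asserted formula, since Fitting ideals increase with $k$.

If $\chi\ne1$, then $F_T/\langle\mathcal L_p\rangle\cong M_T\oplus R$. The formula follows from Theorem B and the identity $\operatorname{Fitt}_k(M\oplus N)=\sum_{i+j=k}\operatorname{Fitt}_iM\cdot\operatorname{Fitt}_jN$.

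It remains to prove the global statement. Fix $\chi$ and one of the monomial generators of $E_kR$. Replace each $\ell_v$ in it by $t^{a_v}-1$, obtaining $m\in\Lambda$. The zero set $V$ of the ideal quotient $(E_k:m)$ does not contain $\chi$.

By the local formula, whether a character lies in $V$ depends only on its set of resonant vertices. The characters with a given resonant set form an open subset of an algebraic subgroup. As $V$ is closed, it is a finite union of torsion cosets of subtori.

Each of these cosets lies on a hypersurface $t^a=\zeta$ that misses $\chi$. Let $g$ be the product of the corresponding binomials. Then $g^Nm\in E_k$ for large $N$, and $g$ is a unit at $\chi$. So the products of binomials contained in $E_k$ generate it at every maximal ideal, and hence globally. ∎

## 5. Proof of Theorem D

Let $j:U\hookrightarrow B$ be the inclusion. Hypothesis (H) says that $j_!L_\alpha=Rj_*L_\alpha$ away from $0$. By Verdier duality and complex conjugation, it also holds for $-\alpha$ and $\bar\alpha$.

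Put $R_k=R/\mathfrak m^k$ and $\nabla=d+\sum(s_i-\alpha_i)\,d\log f_i$. Let $\nabla_0$ be the value of $\nabla$ at $s=0$. Let $\mathbb L$ be the rank one $R$-local system spanned by $f^{\alpha-s}$. Its dual has monodromies $t_i$, so $A_\chi=H_{n-1}(U;\mathbb L^\vee)$.

We use two standard facts.

**Comparison** [De, Bj]. The $\mathcal D$-module $\mathcal O_B(*D)\otimes R_k\,f^{s-\alpha}$ is regular holonomic, and its de Rham complex computes $Rj_*(\mathbb L\otimes R_k)$.

**Poles.** The distribution $|z|^{2\lambda}z^m\bar z^{m'}$ has only simple poles. They occur only when $\lambda+m$ and $\lambda+m'$ are both negative integers. Put $\Theta=\prod_v\ell_v$. Pulling back to $Y$ shows that every integral
$$\int|f|^{2(s-\alpha)}f^{-a}\bar f^{-a'}\vartheta \tag{12}$$
becomes holomorphic at $s=0$ after multiplication by $\Theta$. Here $a,a'\in\mathbb Z$, and $\vartheta$ is a smooth top-degree form with compact support in $B$.

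We shall also use Krull's intersection theorem, in the form
$$\bigcap_k\big(R+\mathfrak m^k\Theta^{-1}R\big)=R. \tag{13}$$
A meromorphic germ that lies in $R$ is holomorphic, by faithful flatness of completion.

**Lemma 2.** *If $0\notin\operatorname{supp}\vartheta$, then (12) is holomorphic at $s=0$.*

*Proof.* Away from $0$, the module $\mathcal O_B(*D)f^{-\alpha}$ corresponds to $j_!L_\alpha[n]$ under the Riemann–Hilbert correspondence. So it has no nonzero quotient supported on $D$, and it is generated by $f^{N-\alpha}$ for any integer $N$.

Since $\mathfrak m$ is nilpotent in $R_k$, for every $k$ we can write locally
$$f^{-a}f^{s-\alpha}=\mathcal P\,(f^Nf^{s-\alpha})+g\,f^{s-\alpha},$$
with $\mathcal P\in\mathcal D[s]$ and $g\in(s)^k\mathcal O_B(*D)[s]$. Use a partition of unity and integrate by parts. For large $N$, the first term gives an integral that converges for $s$ near $0$. The second gives an element of $\mathfrak m^k\Theta^{-1}R$. Now apply (13). ∎

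In particular, changing $\kappa$ changes $Z$ by a holomorphic matrix.

### Step 1: a square presentation

Since $U$ is Stein, $H^i(U,L_{\pm\alpha})=0$ for $i>n$. The space $U$ is homotopy equivalent to the $(2n-1)$-manifold $\partial B\setminus D$. On this manifold, ordinary and compactly supported cohomology of $L_{\pm\alpha}$ agree, by (H). Poincaré duality gives $H^i(U,L_\alpha)=0$ for $i<n-1$.

By the Milnor fibration, $U$ has Euler characteristic zero. Hence $H^{n-1}(U,L_\alpha)$ and $H^n(U,L_\alpha)$ have the same dimension $b$. By duality and conjugation, $H^n(U,L_{\bar\alpha})$ also has dimension $b$.

The minimal free complex computing $H^*(U,\mathbb L)$ is therefore $R^b\to R^b$, in degrees $n-1$ and $n$. Write its differential as $e'_i\mapsto\sum_j\Pi_{ij}e_j$, where $\Pi(0)=0$. Dualizing gives
$$A_\chi\cong R^b/\Pi R^b .$$

The forms $\omega_j=\phi_j\,dx$ define minimal generators of $H^n(U,\mathbb L)=\varprojlim H^n(U,\mathbb L\otimes R_k)$. Choose the $e_j$ to represent them.

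For each $k$, comparison gives a quasi-isomorphism from the minimal complex tensored with $R_k$ to $(\Omega^\bullet[1/f]\otimes R_k,\nabla)$. After a homotopy, it sends $e_j$ to $\omega_j$. Both complexes are bounded and free, so it remains a quasi-isomorphism modulo $\mathfrak m$. The images of the $e_i'$ thus give $\xi_i\in\Omega^{n-1}[1/f][s]$ with
$$\nabla\xi_i\equiv\sum_j\Pi_{ij}\omega_j\pmod{\mathfrak m^k}, \tag{14}$$
such that the $\xi_i(0)$ represent a basis of $H^{n-1}(U,L_\alpha)$.

### Step 2: Stokes' theorem

Take $\kappa$ radial and supported in a ball where these forms are defined. Let $\eta=\psi\,dx$, and absorb the constant relating $dx\wedge d\bar x$ to $dV$. Since $\bar\eta$ has top antiholomorphic degree, Stokes' theorem gives
$$\int\kappa|f|^{2(s-\alpha)}\nabla\xi\wedge\bar\eta=-\int|f|^{2(s-\alpha)}d\kappa\wedge\xi\wedge\bar\eta=:\mathcal B(\xi,\eta). \tag{15}$$
This holds first for $\operatorname{Re}s\gg0$, and then by continuation. By Lemma 2, $\mathcal B(\xi,\eta)$ is holomorphic at $0$.

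### Step 3: Poincaré duality

We claim that the matrix $\mathcal B(\xi_i,\psi_j\,dx)(0)$ is invertible.

Let $W$ be an open spherical shell containing $\operatorname{supp}d\kappa$. Consider the complex of smooth forms on $W$ with $f$ inverted and differential $\nabla_0$. By the Dolbeault lemma and comparison, it computes $Rj_*L_\alpha$. By (H), its restriction to $D\cap W$ is an exact bounded complex of fine sheaves, so it has exact global sections. Thus
$$\xi_i(0)=\xi_i^c+\nabla_0\zeta_i$$
in this complex on $W$, with $\xi_i^c$ vanishing near $D\cap W$.

Stokes' theorem gives $\mathcal B(\nabla\zeta_i,\eta)=0$. Since $\nabla-\nabla_0$ has coefficients in $\mathfrak m$, Lemma 2 gives $\mathcal B(\nabla_0\zeta_i,\eta)(0)=0$. Therefore
$$\mathcal B(\xi_i,\psi_j\,dx)(0)=-\int_{W\setminus D}(d\kappa\wedge\xi_i^c)\wedge|f|^{-2\alpha}\,\overline{\psi_j\,dx}. \tag{16}$$

The $\xi_i^c$ represent a basis of $H^{n-1}(W,j_!L_\alpha)$. By the conic structure, the pair $(W,D\cap W)$ is a product with the radial interval. So the forms $d\kappa\wedge\xi_i^c$ represent a basis of $H^n_c(W\setminus D,L_\alpha)$.

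The map $\eta\mapsto|f|^{-2\alpha}\bar\eta$ is an antilinear isomorphism from the smooth de Rham complex of $L_{\bar\alpha}$ to that of $L_{-\alpha}$. So the second factors in (16) represent a basis of $H^n(W\setminus D,L_{-\alpha})$. Poincaré duality proves the claim.

### Step 4: conclusion

By (14) and (15), for every $k$,
$$\Pi Z\equiv G_k\pmod{\mathfrak m^k\Theta^{-1}R}\qquad\text{for some }G_k\in GL_b(R).$$
Changing the cutoff does not affect this statement, because $\Pi(0)=0$.

By (13), $G=\Pi Z$ has entries in $R$. For $k>\deg\Theta$ we have $G(0)=G_k(0)$, so $G$ is invertible. Thus $Z^{-1}=G^{-1}\Pi$ has entries in $\mathfrak m$ and cokernel $A_\chi$. The formula for the annihilator is immediate. The formula for the Fitting ideals is Jacobi's identity for the minors of an inverse matrix. ∎

### A direct summand in every dimension

Equations (13) and (15) also show that, for each $\psi$, the assignment $\phi\mapsto Z(\phi,\psi)$ induces an $R$-linear map $H^n(U,\mathbb L)\to\Theta^{-1}R/R$. Since $Z=\Pi^{-1}G$, these maps have no common kernel. This extends the weight one part of Theorem A.

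**Corollary E.** *Assume (H), with $\alpha\in(0,1)^r$. For $D_v\subset\rho^{-1}(0)$ put*
$$\mathcal J_v=\{\phi\in\mathcal O:\nu_v(\phi)\ge0,\ \nu_w(\phi)>0\text{ for }w\ne v\},\qquad q_v=\dim\mathcal J_v/\mathcal J_\alpha .$$
*Then $\bigoplus_v(R/\ell_v)^{q_v}$ is a direct summand of $A_\chi$.*

*Proof.* Choose $\phi_{v,i}$ representing a basis of $\mathcal J_v/\mathcal J_\alpha$. By the description of poles, $\ell_vZ(\phi_{v,i},\psi)$ and $\ell_vZ(\psi,\phi_{v,i})$ are holomorphic at $0$ for all $\psi$. Hence $\ell_v$ kills the class of $\phi_{v,i}$, and we have maps
$$\bigoplus_v(R/\ell_v)^{q_v}\to H^n(U,\mathbb L)\to\bigoplus_v(R/\ell_v)^{q_v}.$$
The first sends the generators to the $\phi_{v,i}$. The second sends $\psi$ to $(\ell_vZ(\psi,\phi_{v,i}))_{v,i}$.

For $v\ne w$, the function $Z(\phi_{v,i},\phi_{w,j})$ is holomorphic at $0$, so the composite is block diagonal. At $s=0$ its blocks are positive definite $L^2$ Gram matrices of residues, as in (10). The composite is therefore an automorphism. Finally, apply $\operatorname{Ext}^1_R(-,R)$, which takes $H^n(U,\mathbb L)$ to $A_\chi$ and preserves $R/\ell_v$. ∎

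## 6. Examples

**Libgober's curve $(x^2+y^5)(y^2+x^5)$.** The two vertices of valence three have $\ell_1=10s_1+4s_2$ and $\ell_2=4s_1+10s_2$. The curves $t_1^5t_2^2=-1$ and $t_1^2t_2^5=-1$ meet in 21 points.

At $(-1,-1)$, the two vertices have $d_v=2$ and are joined by inner vertices. Hence $A_\chi\cong R/(\ell_1\ell_2)$. At the other twenty points they are separate clusters with $d_v=3$, so $A_\chi\cong R/\ell_1\oplus R/\ell_2$. Modulo $\mathfrak m$, this agrees with the calculation in [L1].

**Three ordinary cusps with distinct tangents.** Take $\alpha=(\frac12,\frac12,\frac12)$. There is one cluster. It has one inner vertex, with $a_v=(2,2,2)$ and $b_v=7$. This vertex is joined to three boundary vertices with $d_v=2$ and
$$\ell_i=2s_i+4(s_1+s_2+s_3).$$
Here $\mathcal J''_\alpha=(x,y)$ and $\mathcal J'_\alpha=\mathcal J_\alpha=(x,y)^2$. We obtain
$$A_\chi\cong\operatorname{coker}\begin{pmatrix}\ell_1(\ell_2+\ell_3)&-\ell_1\ell_2\\-\ell_1\ell_2&\ell_2(\ell_1+\ell_3)\end{pmatrix},$$
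$$E_1R=\big(\ell_1\ell_2\ell_3(\ell_1+\ell_2+\ell_3)\big),\qquad E_2R=(\ell_1\ell_2,\ \ell_1\ell_3,\ \ell_2\ell_3).$$

This module has two generators and projective dimension one. If it decomposed, it would be $R/g_1\oplus R/g_2$, and $E_2R$ would have two generators. But $E_2R$ needs three. So a single Hodge summand of Theorem A can be indecomposable without being cyclic.
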